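\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[left=27mm,right=27mm,top=20mm,bottom=20mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\arsinh}{arsinh}

\title{Switching methods of level 2 of every size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abiad, van de Berg and Simoens classified, with the help of a computer, the irreducible switching methods of level 2 with one non-trivial indecomposable block of size at most 12. We remove the bound on the size. The methods coming from the infinite family of indecomposable matrices, of order $2m$, correspond to the domino tilings of an $(m-1)\times m$ M\"obius band. This gives their exact number and a combinatorial criterion for irreducibility. We prove that the proportion of reducible methods is $e^{-\Theta(m)}$, and we find the asymptotic number of inequivalent irreducible ones. We also prove that recognizing the reducible methods is NP-complete, so that no polynomial-time criterion exists unless $\mathrm{P}=\mathrm{NP}$.\\

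\noindent\textbf{Keywords:} cospectral graphs, switching, level 2, domino tilings, NP-completeness\\
\noindent\textbf{MSC:} 05C50, 05B45, 68Q17
\end{abstract}

\section{Introduction}

Haemers' conjecture asserts that almost all graphs are determined by their adjacency spectrum, see \cite{which}. Many of the graphs that are known not to have this property are found by \emph{switching}: the adjacency matrix is conjugated with an orthogonal matrix that acts only on a chosen set of vertices, the \emph{switching set}. The standard example is Godsil--McKay (GM) switching \cite{GM}. On four vertices it uses a regular orthogonal matrix of level 2, and the work of Wang and Xu \cite{WX} drew attention to all matrices of this level. The indecomposable ones form an infinite family $R_{2m}$, together with two sporadic matrices of orders 7 and 8.

Abiad and Haemers \cite{AH} studied the corresponding switching methods up to size 8. Mao, Wang, Liu and Qiu \cite{MWLQ} found one family of switching sets for $R_{2m}$ and asked for a characterization of all of them. Mao and Yan \cite{MY} gave further families, and an algorithm that assembles candidates block by block and then tests them. Abiad, van de Berg and Simoens \cite{ABS} called a method \emph{irreducible} if it is not a composition of smaller ones, and classified the irreducible methods with one indecomposable block of size at most 12. Up to equivalence, they found $1$, $0$, $3$ and $18$ of them for $R_6$, $R_8$, $R_{10}$ and $R_{12}$, the last as a table of matrices with no visible structure. They also constructed two infinite families, whose irreducibility they left open. Later work counts the graphs to which a fixed method applies \cite{counting} and derives methods from designs \cite{design}. We know of no classification beyond size 12.

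Here we treat every size. Our main results are the following.
\begin{itemize}
\item The switching sets for $R_{2m}$ are the domino tilings of an $(m-1)\times m$ M\"obius band, each with $\binom m2+1$ free signs (Theorem~\ref{thm:tiling}). Their number is given by a product formula (Theorem~\ref{thm:count}).
\item Irreducibility is a property of the tiling, for which we give an exact criterion (Theorem~\ref{thm:criterion}). It settles the two open families (Theorem~\ref{thm:families}) and shows that irreducible methods exist for every $m\geq3$ except $m=4$.
\item The proportion of reducible methods is $e^{-\Theta(m)}$. If $T_m$ is the number of tilings, there are asymptotically $T_m/m=\exp(Gm^2/\pi+O(m))$ inequivalent irreducible methods, where $G$ is Catalan's constant (Theorem~\ref{thm:almostall}).
\item Deciding whether a given method is reducible is NP-complete (Theorem~\ref{thm:np}).
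\end{itemize}
The number of tilings of a M\"obius band is due to Tesler \cite{Tesler} and to Lu and Wu \cite{LuWu}. From the theory of dimers we also borrow the determinant method of Kasteleyn \cite{Kasteleyn} and the local statistics of Kenyon \cite{Kenyon}. The hardness proof uses Barrington's theorem \cite{Barrington}.

Section~\ref{sec:prelim} fixes the notation. In Section~\ref{sec:tilings} we describe and count the switching sets, also for matrices with several blocks from the infinite family. Section~\ref{sec:red} contains the criterion for reducibility, and Section~\ref{sec:large} the asymptotic and complexity results. Section~\ref{sec:concl} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

All graphs are simple. We write $I$, $J$ and $O$ for the identity, all-ones and zero matrices, and $\mathbf 1$ for the all-ones vector. An orthogonal matrix $R$ is \emph{regular} if $R\mathbf 1=\mathbf 1$. It has \emph{level 2} if $2R$ is integral but $R$ is not. It is \emph{decomposable} if permuting its rows and permuting its columns can make it block diagonal with at least two blocks.

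Following \cite{ABS}, let $\V_R$ be the set of 01-vectors $v$ for which $R^Tv$ is a 01-vector, and let $\B_R$ be the set of adjacency matrices $B$ for which $R^TBR$ is an adjacency matrix. If $B\in\B_R$ and the columns of $V$ lie in $\V_R$, then
\[
\begin{bmatrix}B&V\\V^T&W\end{bmatrix}\longmapsto\begin{bmatrix}R^TBR&R^TV\\V^TR&W\end{bmatrix}
\]
turns a graph into a cospectral graph with a cospectral complement. This operation is the \emph{switching method} given by $R$ and $B$.

\begin{definition}[{\cite[Section~5]{ABS}}]\label{def:red}
Let $R$ be indecomposable. A matrix $B\in\B_R$ is \emph{reducible} if $R=Q_1\cdots Q_n$ for decomposable regular orthogonal matrices $Q_k$, such that every partial product $U=Q_1\cdots Q_k$ satisfies $B\in\B_U$ and $\V_R\subseteq\V_U$. Otherwise $B$ is \emph{irreducible}.
\end{definition}

The proof of Theorem~\ref{thm:criterion} will show that, for $R_{2m}$, it makes no difference whether the factors are required to have level at most 2.

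By \cite{CRS,WX}, an indecomposable regular orthogonal matrix of level 2 is, up to permutations of rows and columns, one of two sporadic matrices or
\[
R_{2m}=\tfrac12\,\mathrm{circulant}(J,O,\dots,O,2I-J),\qquad m\geq2,
\]
with blocks of order 2. The matrix $R_4$ gives GM-switching on four vertices, and the sporadic matrices are fully treated in \cite{ABS}. So we consider $R_{2m}$ with $m\geq3$. Split the switching set into consecutive pairs $C_i$, $i\in\Z_m$, and write $B_{ij}$ for the $2\times2$ blocks of $B$.

\begin{lemma}[{see \cite[Section~4]{ABS} and \cite{MWLQ}}]\label{lem:V}
A 01-vector lies in $\V_{R_{2m}}$ if and only if its numbers of ones in the pairs $C_i$ all have the same parity.
\end{lemma}

As in \cite[Section~6]{ABS}, two matrices of $\B_{R_{2m}}$ are \emph{equivalent} if they are related by a sequence of the following operations: complementing the graph; replacing off-diagonal blocks $B_{ij},B_{ji}$ by $J-B_{ij},J-B_{ji}$; and conjugating with a permutation matrix $P$ such that $P^TR_{2m}P'=R_{2m}$ for some permutation matrix $P'$.

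Let $s_i$ be the sum and $d_i$ the difference of the two unit vectors of $C_i$. For a permutation $\sigma$ of $\Z_m$, put
\[
R_\sigma=\frac12\sum_{i\in\Z_m}\bigl(s_is_i^T+d_id_{\sigma(i)}^T\bigr),\qquad\text{so that}\quad R_\sigma^Ts_i=s_i,\quad R_\sigma^Td_i=d_{\sigma(i)}.
\]
This matrix is regular orthogonal, and it is indecomposable exactly when $\sigma$ is an $m$-cycle. We have $R_\sigma^TR_{\sigma'}=R_{\sigma'\sigma^{-1}}$, and $R_{2m}=R_c$ for the cycle $c(i)=i-1$.

\section{Switching methods from domino tilings}\label{sec:tilings}

\subsection{Patterns}

We record the shapes of the blocks of $B$ in an auxiliary graph whose vertices are the $2m$ vectors $s_i$ and $d_i$.

\begin{definition}
Let $H$ be a graph on $\{s_i,d_i:i\in\Z_m\}$. A permutation $\sigma$ is \emph{admissible} for $H$ if none of the pairs $\{s_{\sigma(i)},d_i\}$ contains an edge and every two of them are joined by exactly one edge. We call $H$ a \emph{pattern} if the identity is admissible.
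\end{definition}

In a pattern, the unique edge between $\{s_i,d_i\}$ and $\{s_j,d_j\}$ is called the edge \emph{at} $\{i,j\}$. Put $\tau_{ij}=1$ if it contains $d_i$, and $\tau_{ij}=0$ if it contains $s_i$. Then $\sigma$ is admissible if and only if
\[
\Phi_\sigma\colon\{i,j\}\longmapsto\{\sigma^{\tau_{ij}}(i),\sigma^{\tau_{ji}}(j)\}
\]
is a permutation of the 2-subsets of $\Z_m$.

Let $N=\left[\begin{smallmatrix}0&0\\1&1\end{smallmatrix}\right]$. An adjacency matrix $B$ \emph{has pattern $H$} if its diagonal blocks are all $O$ or all $J-I$, and its other blocks obey this table:
\[
\begin{array}{c|cccc}
\text{edge at }\{i,j\}&s_is_j&d_is_j&s_id_j&d_id_j\\\hline
B_{ij}&O\text{ or }J&N\text{ or }J-N&N^T\text{ or }J-N^T&I\text{ or }J-I
\end{array}
\]
Every pattern belongs to exactly $2^{\binom m2+1}$ matrices. Call a block \emph{even} or \emph{odd} according to its number of ones. The table lists all eight even blocks.

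\begin{lemma}\label{lem:adm}
If $B$ has pattern $H$, then $B\in\B_{R_\sigma}$ if and only if $\sigma$ is admissible for $H$.
\end{lemma}
\begin{proof}
The Seidel matrix $S=J-I-2B$ equals
\[
S=\pm\Bigl(\sum_is_is_i^T-I\Bigr)+\sum_{uv\in E(H)}\pm(uv^T+vu^T).
\]
Since $R_\sigma^TSR_\sigma=J-I-2R_\sigma^TBR_\sigma$, we have $B\in\B_{R_\sigma}$ if and only if $R_\sigma^TSR_\sigma$ has zero diagonal and entries $\pm1$ elsewhere. Conjugation fixes the first term of $S$, and moves the term of the edge at $\{i,j\}$ to the block position $\Phi_\sigma\{i,j\}$. There are $\binom m2$ such terms, and each of the $\binom m2$ off-diagonal positions must receive at least one. So $\Phi_\sigma$ must be a permutation. If it is, then the result has the required entries.
\end{proof}

For $\sigma=c$, the next lemma is in \cite{ABS,MY}.

\begin{lemma}\label{lem:parity}
Let $B\in\B_{R_\sigma}$. The parity of $B_{ij}$ depends only on the cycles of $\sigma$ that contain $i$ and $j$, and $B_{ii}$ depends only on the cycle that contains $i$. In particular, every matrix in $\B_{R_{2m}}$ has a pattern.
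\end{lemma}
\begin{proof}
Let $B'=R_\sigma^TBR_\sigma$. Both $s_i^TBs_j$ and $d_i^TBs_j$ have the parity of $B_{ij}$. They equal $s_i^TB's_j$ and $d_{\sigma(i)}^TB's_j$. Thus $B_{ij}$ has the parity of $B'_{ij}$ and of $B'_{\sigma(i)j}$, hence that of $B_{\sigma(i)j}$. The same holds for the second index by symmetry. Every adjacency matrix satisfies $d_i^TBd_i=-s_i^TBs_i$, so
\[
s_i^TBs_i=-d_i^TBd_i=-d_{\sigma(i)}^TB'd_{\sigma(i)}=s_{\sigma(i)}^TB's_{\sigma(i)}=s_{\sigma(i)}^TBs_{\sigma(i)}.
\]
The last claim follows because diagonal blocks are even.
\end{proof}

\subsection{The M\"obius band}

Let $\mathcal M_m$ consist of the cells $(x,y)\in\Z\times\{1,\dots,m-1\}$, where $(x,y)$ is identified with $(x+m,m-y)$. The \emph{column} of a cell is $x\bmod m$. A cell is black if $x+y$ is even, and white otherwise. For integers $i<j<i+m$, put
\[
b\{i,j\}=(i+j,\,j-i),\qquad w\{i,j\}=(i+j+1,\,j-i).
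\]
Replacing $(i,j)$ by $(j,i+m)$ gives the same cells. So $b$ and $w$ are bijections from the 2-subsets of $\Z_m$ to the black and the white cells. The right, upper, lower and left neighbours of $b\{i,j\}$ are
\[
w\{i,j\},\quad w\{i-1,j\},\quad w\{i,j-1\},\quad w\{i-1,j-1\}.
\]
A neighbour is missing exactly when its two indices coincide modulo $m$. Given a domino tiling of $\mathcal M_m$, define its pattern by taking the edge at $\{i,j\}$ to be $s_is_j$, $d_is_j$, $s_id_j$ or $d_id_j$, respectively, according to which neighbour shares a domino with $b\{i,j\}$.

\begin{theorem}\label{thm:tiling}
The set $\B_{R_{2m}}$ consists precisely of the adjacency matrices that have the pattern of a domino tiling of $\mathcal M_m$. Its equivalence classes correspond to the tilings up to the rotations $i\mapsto i+k$ of $\Z_m$.
\end{theorem}
\begin{proof}
The construction matches $b\{i,j\}$ with $w\Phi_c\{i,j\}$. It is therefore a bijection between tilings and patterns for which $c$ is admissible. Lemmas~\ref{lem:adm} and~\ref{lem:parity} give the first claim.

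The two kinds of complementation preserve the pattern and connect all matrices with a given pattern. Suppose that $P^TR_{2m}P'=R_{2m}$. Two rows of $R_{2m}$ have the same support exactly when they belong to the same pair, so $P$ permutes the pairs. On their support, the rows of $C_i$ are opposite in precisely those columns where the rows of $C_{i-1}$ are equal and non-zero. So $P$ acts on the pairs as a rotation. All rotations occur, and interchanging the two vertices of a pair does not change the pattern.
\end{proof}

From now on we identify a tiling with its pattern. The proof of Lemma~\ref{lem:adm} also describes the switching itself: each off-diagonal block $B_{ij}$ moves, unchanged, to the position $(i-\tau_{ij},j-\tau_{ji})$.

\subsection{Counting the switching sets}

Let $T_m$ be the number of tilings of $\mathcal M_m$, and put
\[
\theta_j=\frac{\pi j}m,\qquad \mu_j=\cos\theta_j+\sqrt{1+\cos^2\theta_j}\qquad(1\leq j\leq m-1).
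\]

\begin{theorem}\label{thm:count}
We have $|\B_{R_{2m}}|=2^{\binom m2+1}T_m$, where
\[
T_m=\re\Bigl[(1+\ii)\prod_{j=1}^{m-1}\bigl(1+\ii(-1)^j\mu_j^m\bigr)\Bigr]=\exp\Bigl(\frac G\pi m^2+O(m)\Bigr).
\]
\end{theorem}

Thus $T_3,T_4,T_5,T_6=6,28,252,3960$. For $m=4$ we recover the $2^7\cdot28=3584$ matrices found in \cite{AH}. Equivalent formulas for $T_m$ are in \cite{Tesler,LuWu}. We give a proof with imaginary weights, in the manner of \cite{LuWu}, because Section~\ref{sec:large} needs its ingredients.

\begin{proof}
The first equality follows from Theorem~\ref{thm:tiling}. Let $\zeta=e^{\ii\pi/2m}$. Define a matrix $K$, indexed by the cells, by
\[
K(p,p+(1,0))=\zeta^{-1},\qquad K(p,p-(1,0))=-\zeta,\qquad K(p,p\pm(0,1))=-1,
\]
all other entries being zero. For 2-subsets $\alpha,\beta$, let $K_0(\alpha,\beta)=\zeta K(b\alpha,w\beta)$. Then $I-K_0$ is the weighted adjacency matrix of a digraph on the black cells, with steps $(-1,\pm1)$ of weight $\zeta$ and steps $(-2,0)$ of weight $\zeta^2$. Drawn as straight segments, these steps do not cross.

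The terms of $\det K_0$ correspond to the tilings $H$. The term $\omega(H)$ is the product, over the non-trivial cycles of $\Phi_c$, of minus the weight of the cycle. These cycles are disjoint simple closed curves, and one that goes $n\geq1$ times around the band has weight $\ii^n$. On a M\"obius band a simple closed curve has $n\leq2$, and any two curves with $n=1$ meet. Hence
\begin{equation}\label{eq:phase}
\det K_0=\sum_H\omega(H),\qquad\omega(H)\in\{1,-\ii\}.
\end{equation}
So $T_m=\re[(1+\ii)\det K_0]$ and $|\det K_0|\leq T_m\leq\sqrt2\,|\det K_0|$.

The functions
\[
\psi_{jk}(x,y)=e^{\ii\pi kx/m}\sin(y\theta_j),\qquad 1\leq j\leq m-1,\quad k\in\Z_{2m},\quad j+k\text{ odd},
\]
form an orthogonal basis of the functions on $\mathcal M_m$, each of squared norm $m^2/2$. With $z=\zeta e^{-\ii\pi k/m}$, we have
\begin{equation}\label{eq:eig}
K\psi_{jk}=(z^{-1}-z-2\cos\theta_j)\psi_{jk}=z^{-1}(1-\mu_jz)(1+z/\mu_j)\psi_{jk}.
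\end{equation}
For fixed $j$, the number $z$ runs through the roots of $z^m=\gamma_j$, where $\gamma_j=\ii(-1)^{j+1}$.

On the black cells, $\psi_{m-j,k+m}=-\psi_{jk}$. One function from each such pair gives an eigenbasis of $K_0$, with eigenvalues $(1-\mu_jz)(1-\mu_{m-j}(-z))$, since $\mu_{m-j}=1/\mu_j$. Therefore
\[
\det K_0=\prod_j\prod_{z^m=\gamma_j}(1-\mu_jz)=\prod_j(1-\gamma_j\mu_j^m).
\]
Finally, $\log T_m=m\sum_{j<m/2}\arsinh(\cos\theta_j)+O(m)$, and $\int_0^{\pi/2}\arsinh(\cos\theta)\,d\theta=G$.
\end{proof}

\subsection{Several indecomposable blocks}

The same ideas describe $\B_{R_\sigma}$ for every $\sigma$, that is, for every direct sum of matrices from the infinite family. When all cycles have length 2, we obtain the necessary and sufficient condition for GM-switching with several cells that is asked for in \cite[Section~7]{ABS}, in the case of cells of size 4.

\begin{theorem}\label{thm:several}
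Let $B$ be an adjacency matrix of order $2m$ and let $S=J-I-2B$. Then $B\in\B_{R_\sigma}$ if and only if the following hold.
\begin{enumerate}[(i)]
\item For every cycle $\alpha$ of $\sigma$, the principal submatrix of $B$ on $\bigcup_{i\in\alpha}C_i$ has a pattern for which $\sigma|_\alpha$ is admissible.
\item For every two distinct cycles $\alpha,\beta$, the blocks $B_{ij}$ with $(i,j)\in\alpha\times\beta$ are either
\begin{enumerate}[(a)]
\item all even, and $(i,j)\mapsto(\sigma^{\tau_{ij}}(i),\sigma^{\tau_{ji}}(j))$ permutes $\alpha\times\beta$, where $\tau$ is read from the table of even blocks, or
\item all odd, and for each $(i,j)\in\alpha\times\beta$ the four numbers $u^TSv$ with $u\in\{s_{\sigma(i)},d_i\}$ and $v\in\{s_{\sigma(j)},d_j\}$ have a negative product.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
The matrix $R_\sigma$ is block diagonal with respect to the cycles, so each pair of cycles can be treated separately. Lemma~\ref{lem:parity} and the proof of Lemma~\ref{lem:adm} give (i) and (ii)(a). For (ii)(b), note that a real $2\times2$ matrix $X$ has entries $\pm1$ with product $-1$ if and only if the four numbers $(1,\pm1)X(1,\pm1)^T$ are $\pm2$ with a negative product. Switching preserves the parity of the blocks, as in the proof of Lemma~\ref{lem:parity}. The numbers in (ii)(b) are these four numbers for the block $(\sigma(i),\sigma(j))$ of $R_\sigma^TSR_\sigma$.
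\end{proof}

\section{Reducibility}\label{sec:red}

We first determine all matrices that can occur as partial products in Definition~\ref{def:red}.

\begin{lemma}\label{lem:U}
A regular orthogonal matrix $U$ satisfies $\V_{R_{2m}}\subseteq\V_U$ if and only if $U=R_\sigma P$ for a permutation $\sigma$ and a permutation matrix $P$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:V}, $\V_{R_{2m}}$ consists of the sums of distinct $s_i$ and the vectors $\frac12(\mathbf 1+\sum_i\pm d_i)$. Each $R_\sigma^T$ permutes this set, which proves sufficiency.

Conversely, the vectors $U^Ts_i$ are pairwise orthogonal 01-vectors of weight 2. After permuting the columns of $U$, we may assume that $U^Ts_i=s_i$ for all $i$. Then $U^T$ permutes the 01-vectors that have inner product 1 with every $s_i$, and hence it permutes the vertices $\sum_i\pm d_i$ of a cube. It therefore acts on the $d_i$ as a signed permutation. Interchanging columns within pairs removes the signs.
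\end{proof}

\begin{theorem}\label{thm:criterion}
Let $B\in\B_{R_{2m}}$ have pattern $H$. Then $B$ is reducible if and only if there are permutations
\[
\id=\sigma_0,\ \sigma_1,\ \dots,\ \sigma_n=c,
\]
all admissible for $H$, such that no $\sigma_k\sigma_{k-1}^{-1}$ is an $m$-cycle. In that case one can take $n<2m$.
\end{theorem}
\begin{proof}
Suppose that $B$ is reducible. By Lemma~\ref{lem:U}, $Q_1\cdots Q_k=R_{\sigma_k}P_k$, where we take $\sigma_0=\id$, $\sigma_n=c$ and $P_0=P_n=I$. Each $\sigma_k$ is admissible by Lemma~\ref{lem:adm}. Since $Q_k=P_{k-1}^TR_{\sigma_k\sigma_{k-1}^{-1}}P_k$ is decomposable, $\sigma_k\sigma_{k-1}^{-1}$ is not an $m$-cycle. Conversely, given the permutations, take $Q_k=R_{\sigma_k\sigma_{k-1}^{-1}}$.

If two permutations agree at $0$, their quotient has a fixed point. So in a shortest sequence the values $\sigma_0(0),\sigma_2(0),\sigma_4(0),\dots$ are distinct, and $n<2m$.
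\end{proof}

We may thus speak of reducible and irreducible tilings. Call a tiling \emph{rigid} if only $\id$ and $c$ are admissible. Rigid tilings are irreducible.

\begin{lemma}\label{lem:rigid}
If $\sigma$ is admissible and $\sigma(l)=i$, then $s_i$ and $d_l$ are non-adjacent and have no common neighbour. A tiling is rigid if $s_i$ and $d_l$ are adjacent or have a common neighbour whenever $l\notin\{i,i+1\}$.
\end{lemma}
\begin{proof}
A common neighbour would give two edges between $\{s_i,d_l\}$ and another pair. For the second claim, the only permutations with $\sigma(l)\in\{l,l-1\}$ for all $l$ are $\id$ and $c$.
\end{proof}

Let $\|\cdot\|$ denote the cyclic distance to $0$ in $\Z_m$. The two infinite families of \cite[Section~4]{ABS} have the following patterns.
\begin{enumerate}[(A)]
\item For $m=2r+1\geq3$: the edges $d_is_{i+r}$, and $d_id_j$ for $0<\|i-j\|<r$.
\item For $m\geq5$: the edges $d_is_{i+1}$ and $d_is_{i-2}$, and $s_is_j$ for $\|i-j\|\geq3$.
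\end{enumerate}
It was observed there that (B) is reducible for $m=6$. This turns out to be the only exception.

\begin{theorem}\label{thm:families}
Family (A) is irreducible for all odd $m\geq3$. Family (B) is irreducible for all $m\geq5$ with $m\neq6$.
\end{theorem}
\begin{proof}
In (A), $s_i$ is adjacent to $d_{i-r}$, which is adjacent to every other $d_l$ except $d_i$ and $d_{i+1}$. Lemma~\ref{lem:rigid} applies.

In (B), let $\sigma$ be admissible and $\sigma(l)=i$. The neighbours $s_{l+1}$ and $s_{l-2}$ of $d_l$ are distinct from $s_i$ and not adjacent to it. Hence
\[
i-l\in\{-1,0,2,3\}\cap\{-4,-3,-1,0\}\pmod m.
\]
So $i\in\{l,l-1\}$, unless $m=5$ and $i=l+2$, or $m=7$ and $i=l+3$. The $2m$ edges that contain some $d_l$ must be mapped by $\Phi_\sigma$ onto the $m$ pairs at distance 1 and the $m$ pairs at distance 2. If $i\in\{l,l-1\}$, the two edges of $d_l$ give one pair of each kind. In the exceptional case they give two pairs at distance 1 if $m=5$, and two pairs at distance 2 if $m=7$. So the exceptional case never occurs, and the tiling is rigid.
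\end{proof}

Combining this with the results of \cite[Section~6]{ABS} for $m=4$ and $m=6$, we obtain:

\begin{corollary}
For $m\geq3$, the set $\B_{R_{2m}}$ contains an irreducible matrix if and only if $m\neq4$.
\end{corollary}

\section{Irreducible switching methods of large size}\label{sec:large}

\subsection{Almost all methods are irreducible}

\begin{theorem}\label{thm:almostall}
There are constants $C,\delta>0$ such that, for all large $m$, the proportion of reducible matrices in $\B_{R_{2m}}$ lies between $e^{-Cm}$ and $e^{-\delta m}$. The number of irreducible matrices up to equivalence is
\[
\bigl(1+O(e^{-\delta m})\bigr)\frac{T_m}{m}.
\]
\end{theorem}

We will show that a random tiling satisfies the condition of Lemma~\ref{lem:rigid}. This needs estimates for the inverse of the matrix $K$ from the proof of Theorem~\ref{thm:count}. All implied constants below are absolute. Put
\[
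a(\theta)=\arsinh|\cos\theta|,\qquad g(n)=\frac1\pi\int_0^\pi\frac{e^{-na(\theta)}}{2\sqrt{1+\cos^2\theta}}\,d\theta.
\]
We have $e^{-a(\theta)}=\sqrt{1+\cos^2\theta}-|\cos\theta|$ and
\begin{equation}\label{eq:quarter}
\frac1\pi\int_0^\pi\frac{|\cos\theta|}{2\sqrt{1+\cos^2\theta}}\,d\theta=\frac14,
\end{equation}
so $g(1)=\frac14$ and $g(2)<\frac14$. Call a cell $(x,y)$ \emph{central} if $m/10\leq y\leq9m/10$.

\begin{lemma}\label{lem:green}
Let $p$ and $q$ be cells whose columns are at cyclic distance $\rho$.
\begin{enumerate}[(i)]
\item $|K^{-1}(p,q)|=O(1/(1+\rho))$.
\item If $p,q$ are central, $n\in\{1,2\}$ and $\rho\geq n$, then $|K^{-1}(p,q)|\leq g(n)+O(1/m)$.
\item If $q$ is central and $p$ is $q+(1,0)$ or $q\pm(0,1)$, then $K(q,p)K^{-1}(p,q)=\frac14+O(1/m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose representatives $p=(x,y)$ and $q=(x',y')$ with $0\leq r=x-x'<m$, so that $\rho=\min(r,m-r)$. Expand $K^{-1}$ using \eqref{eq:eig} and the identities
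\[
\frac{z(\mu+\mu^{-1})}{(1-\mu z)(1+z/\mu)}=\frac1{1-\mu z}-\frac1{1+z/\mu},\qquad
\frac1m\sum_{z^m=\gamma_j}\frac{z^{-r}}{1-\nu z}=\frac{\nu^r}{1-\gamma_j\nu^m}=:h_j(\nu).
\]
This gives
\[
K^{-1}(p,q)=\frac{\zeta^r}m\sum_{j=1}^{m-1}\frac{2\sin(y\theta_j)\sin(y'\theta_j)}{2\sqrt{1+\cos^2\theta_j}}\,\Delta_j,\qquad\Delta_j=h_j(\mu_j)-h_j(-1/\mu_j).
\]
Let $a_j=a(\theta_j)=|\log\mu_j|$. Since $a_j\geq|j-m/2|/m$, we have
\begin{equation}\label{eq:sum}
\sum_je^{-na_j}=O\Bigl(\frac m{1+n}\Bigr)\qquad(0\leq n\leq m).
\end{equation}
As $\gamma_j=\pm\ii$, we have $|1-\gamma_j\nu^m|\geq\max(1,|\nu|^m)$ for real $\nu$. Hence
\[
|\Delta_j|\leq e^{-ra_j}+e^{-(m-r)a_j}\leq e^{-\rho a_j}+e^{-ma_j/2},
\]
and (i) follows from \eqref{eq:sum}.

For a fixed function $F$ of bounded variation, $\frac1m\sum_jF(\theta_j)=\frac1\pi\int_0^\pi F+O(1/m)$. Summation by parts gives $\frac1m\sum_jF(\theta_j)\cos(k\theta_j)=O(1/m)$ for $m/10\leq k\leq19m/10$. Now (ii) follows from \eqref{eq:sum} and
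\[
2|\sin(y\theta)\sin(y'\theta)|\leq1-\tfrac12\cos(2y\theta)-\tfrac12\cos(2y'\theta).
\]

If $p=q+(1,0)$, then $r=1$, $K(q,p)=\zeta^{-1}$ and $\Delta_j=e^{-a_j}+O(e^{-ma_j/2})$. So the product in (iii) is $g(1)+O(1/m)$. If $p=q\pm(0,1)$, then $r=0$, $K(q,p)=-1$ and $\Delta_j=-\operatorname{sgn}(\cos\theta_j)+O(e^{-ma_j})$. Here $2\sin(y\theta)\sin(y'\theta)=\cos\theta-\cos((y+y')\theta)$, and \eqref{eq:quarter} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:common}
There is a $\delta_0>0$ such that, for all large $m$ and all $l\notin\{i,i+1\}$, the probability that $s_i$ and $d_l$ have no common neighbour in a uniformly random tiling is at most $e^{-\delta_0m}$.
\end{lemma}
\begin{proof}
Let $\mathcal J$ be the set of $j$ with $\|j-i\|,\|j-l\|\geq m/10+1$. Then $|\mathcal J|\geq m/2$. For $j\in\mathcal J$, the edge $s_is_j$ corresponds to the horizontal domino $e_j$ with cells $b\{i,j\},w\{i,j\}$. The edge $d_ls_j$ corresponds to the vertical domino $e_j'$ with cells $b\{l,j\},w\{l-1,j\}$. All these cells are central. For a domino $e$, let $b_e,w_e$ be its cells and $\chi_e$ the indicator that it occurs. Define a matrix $L$, indexed by the $2|\mathcal J|$ dominoes above, by
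\[
L_{ef}=K(b_e,w_e)K^{-1}(w_e,b_f).
\]

Each column contains at most two of the cells $b_e$. By Lemma~\ref{lem:green}, $|L_{ef}|=O(1/(1+\rho_{ef}))$, where $\rho_{ef}$ is the cyclic distance between the columns of $b_e$ and $b_f$, and $L_{ee}=\frac14+O(1/m)$. The entries $L_{e_je_j'}$ and $L_{e_j'e_j}$ involve the column distances $\|l-i-1\|$ and $\|l-i\|$. Both are at least 1, and one is at least 2. Thus
\begin{equation}\label{eq:cross}
|L_{e_je_j'}L_{e_j'e_j}|\leq\tfrac14g(2)+O(1/m).
\end{equation}

For a function $F$ on tilings, write $\langle F\rangle=\sum_H\omega(H)F(H)/\sum_H\omega(H)$. If $F\geq0$, then \eqref{eq:phase} shows that its mean over all tilings is at most $\sqrt2\,|\langle F\rangle|$. Multiplying each entry $K(b_e,w_e)$ by $1+t_e$ and applying the matrix determinant lemma gives, as in \cite{Kenyon},
\[
\Bigl\langle\prod_e(1+t_e\chi_e)\Bigr\rangle=\det\bigl(I+\operatorname{diag}(t_e)L\bigr).
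\]
Take $0<t<1$ and $F=\prod_{j\in\mathcal J}(1-t^2\chi_{e_j}\chi_{e_j'})$. Then $F\geq0$, and $F=1$ whenever $s_i$ and $d_l$ have no common neighbour. Let $\epsilon_j$ be independent uniform signs, and let $D$ be the diagonal matrix with entries $\epsilon_j$ at $e_j$ and $-\epsilon_j$ at $e_j'$. Since $F=\E_\epsilon\prod_j(1+t\epsilon_j\chi_{e_j})(1-t\epsilon_j\chi_{e_j'})$, the probability in question is at most
\[
\sqrt2\;\E_\epsilon\,|\det(I+tDL)|.
\]

Every complex number $z$ satisfies $\log|1+z|\leq\re(z-z^2/2)+O(|z|^3)$. The entries of $(DL)^2$ are $O(\log(2+\rho_{ef})/(1+\rho_{ef}))$, so the sum of their squared moduli is $O(m)$. By Schur's inequality, the eigenvalues $\lambda$ of $DL$ satisfy $\sum|\lambda|^4=O(m)$, and therefore $\sum|\lambda|^3=O(m)$. Also $\tr(DL)=\sum_j\epsilon_j(L_{e_je_j}-L_{e_j'e_j'})=O(1)$. Consequently
\[
|\det(I+tDL)|\leq\exp\bigl(-t^2Y+O(t^3m+1)\bigr),\qquad Y=\tfrac12\re\sum_{e,f}D_{ee}D_{ff}L_{ef}L_{fe}.
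\]
By \eqref{eq:cross},
\[
\E_\epsilon Y=\tfrac12\sum_{j\in\mathcal J}\re\bigl(L_{e_je_j}^2+L_{e_j'e_j'}^2-2L_{e_je_j'}L_{e_j'e_j}\bigr)\geq\kappa m-O(1),
\]
where $\kappa=\frac18(\frac14-g(2))>0$. Changing one sign changes $Y$ by $O(\sum_\rho(1+\rho)^{-2})=O(1)$. The bounded differences inequality \cite{McDiarmid} then gives $\E_\epsilon e^{-t^2Y}\leq\exp(-t^2\E_\epsilon Y+O(t^4m))$. So the probability is at most $\exp(-\kappa t^2m+O(t^3m+1))$, and a small fixed $t$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:almostall}]
Every tiling belongs to the same number of matrices, so we count tilings. By Lemmas~\ref{lem:rigid} and~\ref{lem:common}, the proportion of tilings that are not rigid is at most $m^2e^{-\delta_0m}$. This is the upper bound.

For the lower bound, take a tiling of $\mathcal M_{m-1}$, with indices $1,\dots,m-1$ and cycle $c'$. Add vertices $s_0,d_0$ and the edge $s_0s_{m-1}$. For $1\leq j\leq m-2$, consider the unique edge between $\{s_{m-1},d_1\}$ and $\{s_j,d_{j+1}\}$. Add the edge $s_0s_j$ if it contains $s_{m-1}$, and the edge $d_0s_j$ if it contains $d_1$. Each of $\{s_{m-1},d_0\}$ and $\{s_0,d_1\}$ now has one edge to each $\{s_j,d_{j+1}\}$, and they have one edge between them. So $c$ is admissible. Each old $s_j$ has one new edge and each old $d_j$ has none. So $\id$ is admissible, and so is the permutation $\sigma$ that fixes $0$ and extends $c'$. Both $\sigma$ and $c\sigma^{-1}$ have a fixed point, so the new tiling is reducible. The construction is injective, and $T_{m-1}/T_m\geq e^{-Cm}$ by Theorem~\ref{thm:count}.

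By Theorem~\ref{thm:tiling}, it remains to show that few tilings are fixed by a rotation of prime order $\ell\mid m$. This rotation translates the band by $2m/\ell$. A fixed tiling is determined by the dominoes that meet the lower half of the band if $\ell=2$, and by those that meet the first $m/\ell$ columns if $\ell$ is odd. In both cases we have a rectangle with at most $m^2/2$ cells. There are $2^{O(m)}$ choices for the dominoes that cross its boundary. There are at most $2^{m^2/4}$ choices for the others, since the first uncovered cell in reading order can be covered in at most two ways. As $\frac14\log2<G/\pi$, the proportion of tilings with a non-trivial rotational symmetry is $e^{-\Omega(m^2)}$.
\end{proof}

\subsection{Recognizing the reducible methods}

One would like to replace Theorem~\ref{thm:criterion} by a condition that is easy to check for every tiling. Unless $\mathrm P=\mathrm{NP}$, there is none.

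\begin{theorem}\label{thm:np}
Given $m$ and $B\in\B_{R_{2m}}$, it is NP-complete to decide whether $B$ is reducible.
\end{theorem}

We use the following form of Barrington's theorem \cite{Barrington}. Given a Boolean formula of fan-in two and depth $d$, and a 5-cycle $\gamma\in S_5$, one can construct in time polynomial in $4^d$ a product of at most $4^d$ elements of $S_5$, each depending on a single variable, that equals $\gamma$ when the formula is true and the identity when it is false.

\begin{proof}
The problem is in NP by Theorem~\ref{thm:criterion}. For hardness, let $\varphi$ be an instance of 3-SAT, written with logarithmic depth. We may assume that the all-zero assignment does not satisfy it. We construct a tiling that is reducible if and only if $\varphi$ is satisfiable.

\medskip
\noindent\emph{Step 1: encoding assignments as permutations.}
Apply Barrington's theorem with $\gamma(p)=p-1$ on $\Z_5=\{0,\dots,4\}$. Write each factor as $\beta^v\alpha$, where $v\in\{0,1\}$ is its variable, and move the constants $\alpha$ to one end by conjugation. Their product is the value at the all-zero assignment, which is the identity. Split the remaining factors into transpositions, and repeat each transposition three times. We obtain transpositions $\pi_1,\dots,\pi_n$ and variables $v_1,\dots,v_n$, where each variable that occurs does so at least three times, such that
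\[
\pi_v:=\pi_n^{v_n}\cdots\pi_1^{v_1}=\begin{cases}\gamma&\text{if the assignment $v$ satisfies }\varphi,\\\id&\text{otherwise.}\end{cases}
\]

Let $Z=10(n+1)$, $M=5Z$ and $m=1000M$. If $\pi_k=(p\;q)$, call $pZ+10k$ and $qZ+10k$ the \emph{base points} of $k$. For $h\in\{0,2,3\}$, the \emph{rung} $(k,h)$ is the set $\{pZ+10k+h,\,qZ+10k+h\}$. The rungs are disjoint subsets of $[0,M)$, and the two elements of a rung have the same parity. The \emph{class} $[i]$ of $i\in\Z_m$ is the rung that contains $i$, or $\{i\}$ if there is none.

For an assignment $v$, let $\sigma_v$ interchange the two elements of every rung $(k,h)$ with $v_k=1$. Consider $c^{-1}\sigma_v\colon i\mapsto\sigma_v(i)+1$. Each step increases $i\bmod Z$ by one, so every cycle meets $\{0,Z,\dots,4Z\}$. Each $k$ has three rungs, and three interchanges have the effect of one. So the next point of this set after $pZ$ is $p'Z$, where $p'=\pi_v(p)+1$ in $\Z_5$. Hence
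\begin{equation}\label{eq:sat}
c\sigma_v^{-1}\text{ is an $m$-cycle}\iff v\text{ does not satisfy }\varphi.
\end{equation}

\medskip
\noindent\emph{Step 2: the tiling.}
Start from the pattern $H_0$ whose edge at $\{i,j\}$ is $s_is_j$ if $i\equiv j\pmod2$, and $d_id_j$ otherwise. The cycle $c$ is admissible for $H_0$. We modify $H_0$ in two ways.

\emph{Couplings.} Order the occurrences of each variable cyclically. Whenever $k'$ follows $k$, do the following for each base point $u$ of $k$ and each base point $u'$ of $k'$. Replace the edges at the eight pairs $\{u+a,u'+b\}$ in the table below. Use the row $+$ if $u,u'$ are both the smaller or both the larger base point, and the row $-$ otherwise. The first letter of an entry refers to the index $u+a$.
\[
\begin{array}{c|cccccccc}
(a,b)&(1,1)&(2,0)&(2,1)&(2,2)&(3,0)&(3,1)&(3,2)&(4,1)\\\hline
H_0&ss&ss&dd&ss&dd&ss&dd&dd\\
+&ss&ds&ss&ss&dd&dd&sd&dd\\
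-&sd&sd&ss&dd&ss&dd&ds&ds
\end{array}
\]
In all three rows, the images under $\Phi_c$, in the same coordinates, are
\[
(1,0),\ (1,1),\ (2,-1),\ (2,0),\ (2,1),\ (2,2),\ (3,0),\ (3,1).
\]
(We are retiling a $4\times4$ square.) We say that the rungs $(k,2)$ and $(k,3)$ are \emph{coupled} to the rungs $(k',0)$ and $(k',2)$.

\emph{Flips.} Let $\mathcal T=\{10M,30M,90M\}$. For every $i\in\Z_m$, $i^*\in[i]$ and $t\in\mathcal T$, put $j=i^*+t$. Replace the edges $s_is_j$ and $d_id_{j+1}$ by $d_is_j$ and $s_id_{j+1}$. Before and after, their images under $\Phi_c$ are $\{i,j\}$ and $\{i-1,j\}$. We call $i$ the \emph{source} of this flip.

Call a pair of indices \emph{modified} if it takes part in a coupling or a flip. The difference of a modified pair is within $M$ of $0$ for a coupling, and within $M$ of $\pm t$ for a flip. No pair takes part twice, so $c$ is admissible for the resulting pattern $H$. Every index lies in at most $40$ modified pairs.

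\medskip
\noindent\emph{Step 3: an admissible $\sigma$ preserves or reverses all parities.}
Suppose that $\sigma(l)\equiv\sigma(l')$ and $l\not\equiv l'\pmod2$. Then $H_0$ contains both $s_{\sigma(l)}s_{\sigma(l')}$ and $d_ld_{l'}$, so one of $\{l,l'\}$ and $\{\sigma(l),\sigma(l')\}$ is modified. Given $l$, there are thus at most $80$ such $l'$. If the $m/2$ indices $l$ with $\sigma(l)$ even contained both parities, we would get $m/2\leq160$, which is false.

\medskip
\noindent\emph{Step 4: an admissible $\sigma$ equals $c$ or preserves every class.}
Let $\sigma(l)=i$. The flips make $s_i$ adjacent to $d_{i+t+1}$ and $d_{i-t}$ for each $t\in\mathcal T$. By Lemma~\ref{lem:rigid}, $d_l$ is adjacent to none of these. So if $l\equiv i\pmod2$, the three pairs $\{l,i+t+1\}$ are modified, and otherwise the three pairs $\{l,i-t\}$ are modified.

It follows that $l-i$ in the first case, and $i-l$ in the second, is within $M+1$ of $10M\nu$ for some $\nu\in\Z_{100}$ such that
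\[
\nu-1,\ \nu-3,\ \nu-9\in\{0,\pm1,\pm3,\pm9\}.
\]
The only solution is $\nu=0$. In the first case, $\{l,i+t+1\}$ therefore comes from a flip with source $l$ and offset $t$, and so $i\in[l]$. In the second case, $\{i-t,l\}$ comes from a flip with source $i-t$ and offset $t$. Choosing $t$ with $i-t\notin[0,M)$ gives $l=i+1$. By Step 3, the same case holds for all $l$.

\medskip
\noindent\emph{Step 5: the admissible permutations are $c$ and the $\sigma_v$.}
Let $\sigma$ preserve every class. The edge at a rung has type $ss$, so $\Phi_\sigma$ fixes it. For distinct classes $\alpha$ and $\beta$, the map $\Phi_\sigma$ sends $\alpha\times\beta$ to itself, and we determine when it does so bijectively.

Suppose that $\alpha$ and $\beta$ are not coupled rungs. We claim that $\tau_{ij}$ and $\tau_{ji}$, for $i\in\alpha$ and $j\in\beta$, do not depend on $i$ and on $j$, respectively. This is true in $H_0$. A flip changes $\tau_{ij}$ only if $i$ is its source, and the two elements of a rung are flipped alike. In a coupling, the only pairs that contain exactly one element of a rung are $(2,1)$ and $(3,1)$, and there the rows $+$ and $-$ agree. This proves the claim. If $\alpha$ and $\beta$ are both rungs, all four edges are those of $H_0$ and have the same type. In every case, $\Phi_\sigma$ is a bijection of $\alpha\times\beta$.

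Now let $\alpha$ and $\beta$ be coupled, and identify each with $\mathbb F_2$, the smaller element being $0$. At $(2,0)$, $(2,2)$, $(3,0)$ and $(3,2)$, the rows $+$ and $-$ differ in both letters. So the two values of $\tau$ at $(p,q)\in\alpha\times\beta$ are $p+q+\eta$ and $p+q+\eta'$, for constants $\eta$ and $\eta'$. If $\sigma$ moves neither rung, $\Phi_\sigma$ is the identity on $\alpha\times\beta$. If it moves both, $\Phi_\sigma(p,q)=(q+\eta,p+\eta')$ is a bijection. If it moves only $\alpha$, then $\Phi_\sigma(p,q)=(q+\eta,q)$ is not a bijection, and similarly if it moves only $\beta$.

Thus $\sigma$ is admissible if and only if it treats coupled rungs alike. The couplings connect all rungs of one variable, and no others. So this holds exactly when $\sigma=\sigma_v$ for some $v$.

\medskip
Every $\sigma_v$ has a fixed point. By Theorem~\ref{thm:criterion}, $H$ is therefore reducible if and only if some $c\sigma_v^{-1}$ is not an $m$-cycle. By \eqref{eq:sat}, this means that $\varphi$ is satisfiable. A matrix with pattern $H$ can be written down in polynomial time.
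\end{proof}

\section{Concluding remarks}\label{sec:concl}

Together with the results of \cite{ABS} on the two sporadic matrices, we obtain the irreducible switching methods of level 2 with one non-trivial indecomposable block, with no bound on the size. They are:
\begin{itemize}
\item GM-switching on 4 vertices,
\item the two irreducible cases of Fano switching on 7 vertices \cite{AH,ABS},
\item for $m\geq3$, the methods on $2m$ vertices given by the tilings of $\mathcal M_m$ that admit no sequence as in Theorem~\ref{thm:criterion}.
\end{itemize}
The last item comprises all but an exponentially small proportion of the tilings, and membership in it is coNP-complete.

Some questions remain. We have not determined the constant in the exponent of the proportion of reducible methods. For several blocks, Theorem~\ref{thm:several} describes the switching sets when all blocks come from the infinite family. We have not treated direct sums that involve a sporadic block, nor reducibility for matrices with several blocks.

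\end{document}
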